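# Short proofs of lower bounds for the Cohn–Elkies linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vanoni, Guo and Torquato proved an explicit lower bound on the Cohn–Elkies linear program at the Torquato–Stillinger rate $2^{-(0.7786\ldots+o(1))d}$. We prove their theorem, with a better constant, in one paragraph. They also state that pair correlations with finitely many radial bands reach the optimal rate $2^{-(0.6044\ldots+o(1))d}$, relying on a strong duality theorem and a theorem of OpenAI. We prove this too, assuming neither. The rate follows from one application of the three-lines theorem, and the bands from one separation argument.

## 1. Results and previous work

Let $\hat f(\xi)=\int_{\mathbb R^d} f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, and let $v_d$ be the volume of the unit ball. For radial $f$, write $f(r)$ for its value at radius $r$. The average of $e^{2\pi i\langle x,\xi\rangle}$ over the sphere $|x|=r$ is $B_d(r|\xi|)$, where
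$$B_d(r)=\Gamma(d/2)\,\frac{J_{d/2-1}(2\pi r)}{(\pi r)^{d/2-1}},\qquad B_d(0)=1 .$$

Call a real radial Schwartz function $f$ *admissible* if $f(r)\le0$ for $r\ge1$, $\hat f\ge0$, and $\hat f(0)>0$. Put
$$p_d=\inf_{f\text{ admissible}}\frac{f(0)}{\hat f(0)} .$$
The Cohn–Elkies bound [1] on the sphere packing density is $2^{-d}v_d\,p_d$.

An admissible $f$ satisfies $|f|\le\int\hat f=f(0)$, so $\hat f(0)\le v_df(0)$. The function $(1-|x|^2)e^{-d|x|^2}$ is admissible. Hence $0<p_d<\infty$.

### The main theorem

**Theorem A.** *Let $d\ge2$ and $Q>0$. Suppose that $r\mapsto r^{d-1}B_d(rq)$ is weakly increasing on $[0,1]$ for every $0\le q\le Q$. Then every admissible $f$ satisfies*
$$\frac{v_d}{2^d}\,\frac{f(0)}{\hat f(0)}\ \ge\ \frac{d+2}{d+4}\cdot\frac{(\pi Q)^{d/2-1}}{2^{d}\,d\,\Gamma(d/2)} .$$

Theorem 1 of Vanoni, Guo and Torquato [2] is this statement with the smaller constant $\frac12$ in place of $\frac{d+2}{d+4}$. It yields the rate $(e/8)^{d/2}=2^{-0.7786\ldots d}$. The known routes to this rate, or beyond it, are the following.

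- Torquato and Stillinger [3], and later Scardicchio, Stillinger and Torquato [4], obtained the rate by asymptotic analysis of the structure factors of test pair correlations.
- Edwin [5] proved $2^{-d}v_dp_d\ge\frac14(e/8)^{d/2}$ using Beckner's sharp Hausdorff–Young inequality. For large $d$ this is weaker than the bound of [2] by a factor $e^{\Theta(d^{1/3})}$.
- The proof in [2], modelled on Samorodnitsky's argument for codes [6], splits $f$ into low- and high-frequency parts. It proves that the radial density of the first is monotone. It then bounds the supremum norm of the radial density of the second from below and from above.
- OpenAI [7] proved $p_d^{1/d}\sim\sqrt d/\pi$, as conjectured in [8]. Equivalently, the Cohn–Elkies bound is $2^{-(\alpha_*+o(1))d}$ with $\alpha_*=\frac12\log_2(2\pi/e)=0.6044\ldots$. The lower bound comes from a mass concentration estimate for Fourier eigenfunctions, proved by harmonic majorization in a Mellin strip, gamma-factor asymptotics and shifted Mellin inversion. Edwin [9] adapted this method to an $L^2$–$L^1$ inequality.

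Our proof of Theorem A uses the same two facts about the kernel as [2]: the monotonicity hypothesis and $|J_\nu|\le1$. It replaces the decomposition of $f$, and all the estimates on its two parts, by the evaluation of one linear functional.

### The optimal rate

The other principal claim of [2] is its Proposition 4, on finite-band pair correlations at the optimal rate. The proof sketched there rests on [7] and on the duality theory of Cohn, de Laat and Salmon [10]; see also [11] for duality. The next two theorems prove that proposition without these inputs.

**Theorem B.** *Let $d$ be even, let $m$ be an integer with $1\le m<d$, and put $x_k=\frac12+\frac{2k-m}{2d}$. Then*
$$p_d\ \ge\ \Big(\frac d\pi\Big)^{d/2}\left(\frac12\prod_{k=0}^{m-1}\frac{\Gamma(x_k+\frac12)}{\Gamma(x_k)}\right)^{d/m}. \tag{1}$$
*Consequently there is an absolute constant $C$ such that, for every $d\ge1$,*
$$p_d\ \ge\ (\sqrt d/\pi)^d\,e^{-Cd^{1/3}}. \tag{2}$$

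The exponential rate in (2) is due to [7], as is the idea of using the Mellin transform on a strip. The finite inequality (1), the error term in (2) and the short proof appear to be new. The proof needs no eigenfunctions, no harmonic measure and no Mellin inversion.

A *band function of range $R$* is a radial function $g$ that vanishes on $[0,1)$, is a nonnegative step function with finitely many steps on $[1,R)$, and equals $1$ on $[R,\infty)$. Its structure factor at density $\rho>0$ is $S=1+\rho\,\widehat{(g-1)}$.

**Theorem C.** *Let $d\ge1$ and $R>2$. If $0<\rho<(1-2/R)^{d/2}p_d$, then some band function of range $R$ has $\inf S>0$ at density $\rho$. Conversely, if a band function has $S\ge0$ at density $\rho$, then $\rho\le p_d$.*

This also improves the factor $(1-2/R)^d$ announced in [2].

The three proofs are independent. We neither use nor reprove the upper bound of [7], which shows that $\alpha_*$ is optimal. We do not treat the Gauss–Radau family of [2], or the realizability of pair correlations by packings.

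## 2. Proof of Theorem A

Put $M=\Gamma(d/2)(\pi Q)^{1-d/2}$ and
$$W(q)=\int_0^1r^{d-1}B_d(rq)\,dr-B_d(q).$$
If $q\le Q$, then $W(q)\le0$, because the mean of an increasing function on $[0,1]$ is at most its value at $1$. If $q\ge Q$, the classical bound $|J_\nu(x)|\le1$ for $\nu,x\ge0$ [12, §13.42] gives $|r^{d-1}B_d(rq)|\le Mr^{d/2}$. Thus $W\le\big(\frac2{d+2}+1\big)M$ everywhere. The sign conditions and Fourier inversion now give
$$\frac{\hat f(0)}{d\,v_d}=\int_0^\infty r^{d-1}f(r)\,dr\ \le\ \int_0^1r^{d-1}f(r)\,dr-f(1)=\int_{\mathbb R^d}\hat f(\xi)\,W(|\xi|)\,d\xi\ \le\ \frac{d+4}{d+2}\,Mf(0).$$
This is the theorem. ∎

**The choice of $Q$.** Let $d\ge3$ and $\nu=d/2-1$, and let $j$ be the first positive zero of $J_{\nu-1}$. As in [2], one may take $Q=j/(2\pi)$. Indeed, for $q>0$ and $x=2\pi qr$, the function $r^{d-1}B_d(rq)$ is a positive multiple of $r\cdot x^\nu J_\nu(x)$. Both factors vanish at $0$ and increase while $x\le j$, since $(x^\nu J_\nu)'=x^\nu J_{\nu-1}$. As $j\sim d/2$, Stirling's formula turns Theorem A into $2^{-d}v_dp_d\ge(e/8)^{d/2}e^{o(d)}$.

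**Remark.** The function $1-\rho\,d\,v_dW$ is the structure factor of the pair correlation $\mathbf 1_{r\ge1}+\delta(r-1)$. So the theorem is weak duality for a step plus a contact shell, a type of test function studied in [3, 4]. This explains why its rate agrees with theirs.

## 3. Proof of Theorem B

We use two classical results.

*Riesz's formula* [13, Chapter V, §1]. For a Schwartz function $f$ and $0<\operatorname{Re}s<d$,
$$\int f(x)|x|^{-s}dx=\pi^{s-d/2}\,\frac{\Gamma((d-s)/2)}{\Gamma(s/2)}\int\hat f(\xi)|\xi|^{s-d}d\xi. \tag{3}$$
The complex case follows from the real case by analytic continuation.

*The three-lines theorem.* Let $\Phi$ be holomorphic and of at most polynomial growth on the strip $0\le\operatorname{Re}s\le d$. If $|\Phi|\le A_0$ on the left edge and $|\Phi|\le A_1$ on the right edge, then $|\Phi(\sigma+it)|\le A_0^{1-\sigma/d}A_1^{\sigma/d}$.

Let $f$ be admissible in dimension $d=2n$. For $\operatorname{Re}s<d$ and $\sigma<d$, put
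$$H(s)=\int f(x)|x|^{-s}dx,\qquad N(\sigma)=\sup_{t\in\mathbb R}|H(\sigma+it)|<\infty .$$

**Step 1: the sign condition on $f$.** We claim that
$$0<\hat f(0)\le N(0)\le2N(m). \tag{4}$$
Since $H(0)=\hat f(0)$, only the last inequality needs proof. Let $w(x)=\min(1,|x|^{-2m})$. The Fourier transform of the Cauchy distribution gives
$$w(x)=|x|^{-m}e^{-m|\log|x||}=\int_{\mathbb R}|x|^{-m-iy}\,\frac{m\,dy}{\pi(m^2+y^2)} .$$
So $\int fw\,|x|^{-it}dx$ is an average of values of $H$ on the line $\operatorname{Re}s=m$, and has modulus at most $N(m)$. Also $f\cdot(1-w)\le0$ everywhere, so
$$\Big|\int f\,(1-w)\,|x|^{-it}dx\Big|\le-\int f\,(1-w)=\int fw-\hat f(0)\le N(m).$$
Adding the two bounds proves (4).

**Step 2: a multiplier that cancels the gamma factor.** Define
$$G(s)=\prod_{k=0}^{n-1}\frac{\Gamma\big(\frac12+\frac{2k+s}{2d}\big)}{\Gamma\big(\frac12+\frac{2k-s}{2d}\big)},$$
which is holomorphic for $\operatorname{Re}s>-d$. For real $t$,
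$$|G(it)|=1,\qquad |G(d+it)|=\prod_{k=0}^{n-1}\frac{|k+it/2|}{d}=\frac1{d^{\,n}}\left|\frac{\Gamma(n+it/2)}{\Gamma(it/2)}\right|,\qquad |G(m+it)|\ge G(m). \tag{5}$$
The equalities follow from $|\Gamma(\bar z)|=|\Gamma(z)|$ and $\Gamma(1+z)=z\Gamma(z)$. The inequality holds factor by factor, because
$$\frac{|\Gamma(a+iy)|^2}{\Gamma(a)^2}=\prod_{l\ge0}\Big(1+\frac{y^2}{(a+l)^2}\Big)^{-1}$$
is weakly increasing in $a>0$.

**Step 3: three lines.** Formula (3) continues $H$ meromorphically to $\operatorname{Re}s>0$. Its only pole in the strip $0\le\operatorname{Re}s\le d$ is a simple pole at $s=d$, where $G$ vanishes. Hence $GH$ is holomorphic on the closed strip.

It also has polynomial growth there. Indeed, $H$ is bounded for $0\le\operatorname{Re}s\le1$, the integral on the right of (3) is bounded for $1\le\operatorname{Re}s\le d$, and each gamma quotient grows at most polynomially by Stirling's formula.

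On the left edge, $|GH|\le N(0)$. On the right edge, (3), (5) and $\int|\hat f|=f(0)$ give $|GH|\le(\pi/d)^nf(0)$. By (4), (5) and the three-lines theorem,
$$\tfrac12G(m)N(0)\ \le\ G(m)N(m)\ \le\ N(0)^{1-m/d}\big((\pi/d)^nf(0)\big)^{m/d}.$$
Since $N(0)\ge\hat f(0)>0$, we obtain
$$\frac{f(0)}{\hat f(0)}\ge\Big(\frac d\pi\Big)^{n}\Big(\frac{G(m)}2\Big)^{d/m}.$$
This is (1), because $x_{k+n}=x_k+\frac12$ and the product telescopes:
$$G(m)=\prod_{k=0}^{n-1}\frac{\Gamma(x_{k+m})}{\Gamma(x_k)}=\prod_{k=0}^{m-1}\frac{\Gamma(x_{k+n})}{\Gamma(x_k)} .$$

**Deduction of (2).** Since every $p_d$ is positive, we may assume that $d$ is large. For even $d$, take $m=\lfloor d^{2/3}\rfloor$. The points $x_0,\dots,x_{m-1}$ lie within $m/(2d)$ of $\frac12$ and have mean $\frac12-\frac1{2d}$. Expanding $\log\big(\Gamma(x+\frac12)/\Gamma(x)\big)$ at $x=\frac12$, where its value is $-\log\sqrt\pi$, turns (1) into
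$$\frac1d\log p_d\ \ge\ \log\frac{\sqrt d}\pi-O\Big(\frac1m+\frac1d+\frac{m^2}{d^2}\Big)=\log\frac{\sqrt d}{\pi}-O(d^{-2/3}).$$

For odd $d$, let $f$ be admissible on $\mathbb R^d$, and put $f_1(x)=\int_{\mathbb R} f(x,t)\,dt$ for $x\in\mathbb R^{d-1}$. Then $\hat f_1(\xi)=\hat f(\xi,0)$, the function $f_1$ is admissible, and $f_1(0)\le\int_{-1}^1f(0,t)\,dt\le2f(0)$. Hence $p_d\ge p_{d-1}/2$, and (2) follows after enlarging $C$. ∎

## 4. Proof of Theorem C

Let $D_s$ be the open ball of radius $s$ about the origin. Let $U$ be the convex set of functions $u=1-g$, where $g$ is a band function of range $R$. Then $S=1-\rho\hat u$.

If $S\ge0$ and $f$ is admissible, then $fg\le0$, so
$$\hat f(0)\le\int fu=\int\hat f\,\hat u\le f(0)/\rho .$$
This proves the converse statement.

For the first statement, suppose that $\sup\hat u\ge1/\rho$ for every $u\in U$. We must show that $\rho\ge(1-2/R)^{d/2}p_d$.

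**Separation.** In the real Banach space $C_0([0,\infty))$, the radial profiles of the functions $\hat u$ form a convex set. It is disjoint from the open convex set $V=\{h:\sup h<1/\rho\}$. By the Hahn–Banach and Riesz representation theorems, there is a nonzero finite signed measure $\mu$ with
$$\int\hat u\,d\mu\ge\sup_{h\in V}\int h\,d\mu\qquad(u\in U).$$
Since $V$ contains every nonpositive function in $C_0$, the measure $\mu$ is positive. Normalize it to have mass $1$. The supremum then equals $1/\rho$.

The function $F(x)=\int B_d(|x|q)\,d\mu(q)$ is continuous, radial and positive definite, with $F(0)=1$. It satisfies $\int Fu=\int\hat u\,d\mu\ge1/\rho$ for all $u\in U$. Take $u=\mathbf 1_{D_R}-t\mathbf 1_A$, where $A$ is any spherical shell in $D_R\setminus D_1$. The cases $t=0$ and $t\to\infty$ give
$$\int_{D_R}F\ge\frac1\rho,\qquad F(x)\le0\quad\text{for }1\le|x|\le R. \tag{6}$$

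**Cutoff.** We cut off $F$ by intersection volumes of balls, a device suggested in [2] for pair correlations. Put
$$E(s,s')=\int_{D_s}\int_{D_{s'}}F(x-y)\,dy\,dx .$$
For $0<s\le R/2$, the function $F_s=F\cdot(\mathbf 1_{D_s}*\mathbf 1_{D_s})$ is continuous, radial, compactly supported and positive definite. By (6) it is nonpositive for $|x|\ge1$. Moreover $F_s(0)=|D_s|$ and $\int F_s=E(s,s)\ge0$. Therefore
$$p_d\,E(s,s)\le|D_s|. \tag{7}$$
To justify this when $E(s,s)>0$, let $\eta$ be a smooth radial probability density supported in $D_\varepsilon$. Then $x\mapsto(F_s*\eta*\eta)((1+2\varepsilon)x)$ is admissible, and letting $\varepsilon\to0$ gives (7).

Now take $a=R/2$ and $b=a-1$. For $x\in D_b$ we have $D_1\subset x-D_a\subset D_R$, so (6) gives $E(b,a)\ge|D_b|/\rho$. The Cauchy–Schwarz inequality for the positive definite kernel $F(x-y)$, together with (7), yields
$$\frac{|D_b|}\rho\le E(b,a)\le\sqrt{E(a,a)E(b,b)}\le\frac{\sqrt{|D_a||D_b|}}{p_d}.$$
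Hence $\rho\ge(b/a)^{d/2}p_d=(1-2/R)^{d/2}p_d$. ∎

**Consequence: Proposition 4 of [2].** Fix $d$ and $0<\varepsilon<1$. For large $R$, Theorem C gives a band function with $\inf S>0$ at a density $\rho$ satisfying $(1-\varepsilon)p_d<\rho\le p_d$. So the supremum of the densities of band functions with $S\ge0$ is exactly $p_d$, and there is no duality gap.

Next let $R_d>2$ tend to infinity, however slowly, and put
$$\rho_d=\tfrac12\,(1-2/R_d)^{d/2}\,(\sqrt d/\pi)^d\,e^{-Cd^{1/3}} .$$
By Theorems B and C, some band function of range $R_d$ has $\inf S>0$ at density $\rho_d$. By Stirling's formula, its packing fraction is $2^{-d}v_d\rho_d=2^{-(\alpha_*+o(1))d}$.
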